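\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{exs}[theo]{Examples}

\title[$(k,l)$-chains and polynomic sequences]{The lecture hall theorem for $(k,l)$-chains and the classification of coprime polynomic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence is polynomic when the generating function of its lecture hall partitions is a finite product of geometric series. In 1997, Bousquet-M\'elou and Eriksson proved that the $(k,l)$-sequences are polynomic, and conjectured that these are essentially the only source of examples. We show that there are others. We prove bijectively a lecture hall theorem for every positive solution of the $(k,l)$-recurrence that starts with $1$, whatever its second term. We then determine all monotone polynomic sequences with coprime consecutive terms. Besides the $(k,l)$-sequences, there is a three-parameter family in each length, whose members become polynomic exactly when enough ones are attached. Each gives a partition identity of Euler type with an explicit bijection. The classification without coprimality remains open, and we construct further families that it must contain.
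\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite sequence $\la=(\la_1,\ldots,\la_n)$ of non-negative integers, write
$$|\la|_o=\la_1+\la_3+\cdots,\qquad |\la|_e=\la_2+\la_4+\cdots,$$
and call $|\la|=|\la|_o+|\la|_e$ its \emph{weight}. Given a sequence $s=(s_1,\ldots,s_n)$ of positive integers, the set of \textbf{$s$-lecture hall partitions} is
$$\LL_s=\left\{\la\in\Z^n:\ \frac{\la_1}{s_1}\geq\frac{\la_2}{s_2}\geq\cdots\geq\frac{\la_n}{s_n}\geq0\right\}.$$
Much of the literature lists the terms in the opposite order. We set
$$F_s(q)=\sum_{\la\in\LL_s}q^{|\la|},\qquad \sigma_j=s_1+\cdots+s_j.$$
Following Savage \cite{S16}, we call $s$ \textbf{polynomic} if $F_s(q)=\prod_{i=1}^n(1-q^{d_i})^{-1}$ for some positive integers $d_1,\ldots,d_n$.

The first example is the lecture hall theorem of Bousquet-M\'elou and Eriksson \cite{BME1}. It says that $(n,\ldots,2,1)$ is polynomic with $d_i=2i-1$, and it becomes Euler's distinct-odd theorem as $n$ grows. To state their generalization, fix positive integers $k,l$ and put
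$$u_j=k\quad\text{for $j$ even},\qquad u_j=l\quad\text{for $j$ odd}.$$
Define monomials $X_i$ in $x,y$, and their total degrees $e_i$, by
\begin{align*}
X_0&=y^{-1},& X_1&=x,& X_{i+1}&=X_i^{u_{i+1}}X_{i-1}^{-1},\\
e_0&=-1,& e_1&=1,& e_{i+1}&=u_{i+1}e_i-e_{i-1}.
\end{align*}

\begin{deff}
A \textbf{$(k,l)$-chain} is a sequence $(s_1,\ldots,s_m)$ of positive integers such that $s_m=1$ and
\begin{equation}\label{eq:rec}
s_{j-1}+s_{j+1}=u_js_j
\end{equation}
for $1<j<m$. When $m\geq2$, it is determined by $k,l,m$ and the term $a=s_{m-1}$. The chain is \textbf{closed} if $m=1$ or $a=u_m$.
\end{deff}

Read backwards, the closed chains are the initial segments of the $(k,l)$- and $(l,k)$-sequences.

\begin{theo}[The $(k,l)$-lecture hall theorem \cite{BME2}]\label{theo:BME}
Let $kl\geq4$, and let $s$ be a closed $(k,l)$-chain of length $m$. Then
$$\sum_{\la\in\LL_s}x^{|\la|_o}y^{|\la|_e}=\prod_{i=1}^m\frac1{1-X_i}.$$
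\end{theo}

The proof in \cite{BME2}, written for $k,l\geq2$, is a recursion built on reflections of the parts. Savage and Yee \cite{SY} found an insertion bijection for $k=l$. Konan \cite{K} extended it to all $kl\geq4$ and showed that it coincides with the recursion.

Behind this work is the question of which sequences are polynomic. One can always multiply a closed chain by an integer and then append, repeatedly, a divisor of the last term. Each new term adds one geometric factor to $F_s$. We call the resulting sequences \emph{classical}. As reported in \cite[Section 1.2]{BBKSZ}, Bousquet-M\'elou and Eriksson conjectured that all polynomic sequences arise, in some sense, from $(k,l)$-sequences. As a step towards a classification, they proved the following necessary condition (see also \cite[Section 1.2]{BBKSZ}).

\begin{theo}[\cite{BME2}]\label{theo:gor}
Let $s$ be a non-increasing sequence of length $n\geq2$ with coprime consecutive terms. If $F_s(1/q)=\pm q^cF_s(q)$ for some $c$, and in particular if $s$ is polynomic, then $s_j$ divides $s_{j-1}+s_{j+1}$ for $1<j<n$, and $s_n$ divides $s_{n-1}+1$.
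\end{theo}

Beck, Braun, K\"oppe, Savage and Zafeirakopoulos \cite{BBKSZ} interpreted this condition through Gorenstein cones, and used it to single out the case $k=l$ among second-order recurrences with initial values $0,1$.

The aim of this paper is to complete the classification in the setting of Theorem \ref{theo:gor}. The answer is larger than expected, because the chain does not have to be closed.

\begin{theo}[Lecture hall theorem for chains]\label{theo:chain}
Let $k,l$ be positive integers, and let $s$ be any $(k,l)$-chain of length $m$. For $1\le j\le m$, let $Y_j$ be the monomial $x^{|\la|_o}y^{|\la|_e}$ of $\la=(s_1,\ldots,s_j)$. Then
$$\sum_{\la\in\LL_s}x^{|\la|_o}y^{|\la|_e}
=\frac{\prod_{i=1}^{m-1}\left(1+X_i+\cdots+X_i^{s_i-1}\right)}{\prod_{j=1}^m(1-Y_j)}.$$
\end{theo}

Call a chain \textbf{admissible} if $k,l\geq2$ and either $m=1$ or $2\leq a\leq u_m$. Its \textbf{threshold} is
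$$r_0=\max(0,\ a\,e_{m-1}-\sigma_m),$$
with $r_0=0$ when $m=1$. We write $1^r$ for $r$ terms equal to $1$.

\begin{theo}[Classification]\label{theo:class}
Let $s$ be a non-increasing sequence of length $n\geq2$ with coprime consecutive terms. Then $s$ is polynomic if and only if
$$s=(s_1,\ldots,s_m,1^r),$$
where $(s_1,\ldots,s_m)$ is an admissible chain and $r$ is at least its threshold. In that case there is an explicit weight-preserving bijection between $\LL_s$ and the partitions with parts in
$$B_s=\{e_1,\ldots,e_{m-1}\}\ \cup\ \Big(\{\sigma_1,\ldots,\sigma_n\}\setminus\{e_1s_1,\ldots,e_{m-1}s_{m-1}\}\Big).$$
\end{theo}

For $m\geq4$ and $2\leq a<u_m$, these sequences are not classical. So the conjecture is false if it is read as saying that every polynomic sequence is classical.

\begin{exs}\label{exs:new}
Here are three of the new sequences.
$$\begin{array}{|c|c|c|}
\hline
(k,l)&s&B_s\\
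\hline
(3,2)&(7,3,2,1,1)&1,4,7,10,13\\
(3,3)&(13,5,2,1,1)&1,4,11,18,21\\
(3,3)&(34,13,5,2,1,1,1,1)&1,4,11,29,47,54,56,57\\
\hline
\end{array}$$
\end{exs}

Letting $r$ tend to infinity gives identities for partitions of unrestricted length.

\begin{cor}\label{cor:euler}
Let $(s_1,\ldots,s_m)$ be an admissible chain. The partitions $\la_1\geq\la_2\geq\cdots$ of an integer such that $\la_1/s_1\geq\cdots\geq\la_m/s_m$ are equinumerous with its partitions into parts from
$$\{e_1,\ldots,e_{m-1}\}\ \cup\ \Big(\big(\{\sigma_1,\ldots,\sigma_{m-1}\}\cup\Z_{\geq\sigma_m}\big)\setminus\{e_1s_1,\ldots,e_{m-1}s_{m-1}\}\Big).$$
\end{cor}

For instance, the partitions with $\la_1/7\geq\la_2/3\geq\la_3/2\geq\la_4$ are equinumerous with those whose parts below $15$ are all congruent to $1$ modulo $3$.

The obstruction behind Theorem \ref{theo:class} cannot be removed by attaching anything else in place of the ones. Call a \textbf{head} any strictly decreasing sequence $(s_1,\ldots,s_m)$ such that $s_m=1$ and $s_j$ divides $s_{j-1}+s_{j+1}$ for $1<j<m$.

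\begin{theo}\label{theo:head}
A head is proportional to an initial segment of some polynomic sequence, not assumed monotone or coprime, if and only if it is an admissible chain.
\end{theo}

We do not classify polynomic sequences without the coprimality assumption, and that problem remains open. Section \ref{sec:other} shows that its answer contains still more families. That section also treats the weaker definition used in \cite{BME2}, where $1/F_s$ is only required to be a polynomial. For that definition we obtain examples but no classification.

The two operations in our bijection, reduction and reflection, are due to Bousquet-M\'elou and Eriksson \cite{BME1,BME2}. Theorem \ref{theo:chain} rests on the observation that, on reduced partitions, their recursion never uses the initial condition $a=u_m$. For $k=l=2$ the chains are the arithmetic progressions studied by Savage and Viswanathan \cite{SV}, and we claim no priority for that special case. The converse statements combine Theorem \ref{theo:chain} with the classical Hirzebruch--Jung description of plane cones \cite[Section 2.6]{F}.

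Section \ref{sec:prem} collects the arithmetic of chains and two general tools. Section \ref{sec:bij} describes the bijections, and Section \ref{sec:conv} studies the convergents of a head. Section \ref{sec:well} shows that the bijections are well defined, and Section \ref{sec:obs} proves the converse statements. Further constructions are in Section \ref{sec:other}. The technical lemmas and propositions are proved in the appendices.

\section{Preliminary}\label{sec:prem}

\subsection{Properties of $(k,l)$-chains}

\begin{prop}\label{prop:id}
Let $(t_j)$ be a sequence of integers and let $i\geq1$.
\begin{enumerate}
\item If $t$ satisfies \eqref{eq:rec} for $2\leq j\leq i$, then
\begin{equation}\label{eq:w1}
t_1+t_2=e_it_i-e_{i-1}t_{i+1}.
\end{equation}
If moreover $i\geq3$, then
\begin{equation}\label{eq:w2}
t_3+t_4=e_{i-2}t_i-e_{i-3}t_{i+1}.
\end{equation}
\item If $t$ satisfies \eqref{eq:rec} for all $j\in\Z$, then
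\begin{equation}\label{eq:sum}
e_it_i=t_1+t_2+\cdots+t_{2i-1}.
\end{equation}
\end{enumerate}
\end{prop}

When $k,l\geq2$, we have $e_{i+1}-e_i\geq e_i-e_{i-1}$, so $e_0<e_1<e_2<\cdots$. For the same reason, a chain with $k,l,a\geq2$ is strictly decreasing, hence is a head. The next proposition locates the products $e_is_i$ among the partial sums of a chain.

\begin{prop}\label{prop:pos}
Let $s$ be a $(k,l)$-chain with $k,l,m,a\geq2$.
\begin{enumerate}
\item We have $e_1s_1=\sigma_1$ and $\sigma_2=ae_{m-1}-e_{m-2}>e_{m-1}$. If $m\geq3$, then $e_2s_2=\sigma_3$.
\item If $a=u_m$, the numbers $e_1s_1,\ldots,e_{m-1}s_{m-1}$ are, in some order, the $\sigma_j$ with $1\leq j\leq m$ and $j\neq2$.
\item If $a<u_m$, then $e_1s_1<\cdots<e_{m-1}s_{m-1}$. Moreover $e_is_i=\sigma_{2i-1}$ when $2i-1\leq m$, and $e_is_i>\sigma_m$ otherwise.
\item If $a>u_m$ and $m\geq4$, then $\sigma_2<ae_{m-1}<\sigma_4$.
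\end{enumerate}
\end{prop}

\subsection{Tools and notations}

\subsubsection{Reduced partitions}
Let $s$ be any sequence of $n$ positive integers. For $\la\in\Z^n$, put
$$\delta_j(\la)=\frac{\la_j}{s_j}-\frac{\la_{j+1}}{s_{j+1}}\quad(1\le j<n),\qquad \delta_n(\la)=\frac{\la_n}{s_n}.$$
We call $\la$ \textbf{reduced} if $0\leq\delta_j(\la)<1$ for all $j$, and denote by $\RR_s$ the set of reduced partitions. Adding $(s_1,\ldots,s_j,0,\ldots,0)$ raises $\delta_j$ by $1$ and leaves the other $\delta_i$ unchanged. Hence every $\la\in\LL_s$ has a unique expression
\begin{equation}\label{eq:red}
\la=\rho+\sum_{j=1}^nc_j\,(s_1,\ldots,s_j,0,\ldots,0),\qquad \rho\in\RR_s,\quad c_j\in\Z_{\geq0},
\end{equation}
given by $c_j=\lfloor\delta_j(\la)\rfloor$.

If $s_n=1$, the last part of a reduced partition is $0$. So appending ones to $s$ does not change $\RR_s$, apart from trailing zeros. We ignore trailing zeros throughout.

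\subsubsection{Exponents of a series}
Every $F\in1+q\Z[[q]]$ can be written uniquely as
$$F=\prod_{N\geq1}(1-q^N)^{-\eps_N(F)},\qquad \eps_N(F)\in\Z.$$
The \textbf{exponent} $\eps_N(F)$ depends only on $F$ modulo $q^{N+1}$. If $s$ is polynomic, no exponent of $F_s$ is negative.

\section{Bijections}\label{sec:bij}

\subsection{The map $\Psi_s$}
Let $s$ be a $(k,l)$-chain of length $m\geq2$. Then $s'=(s_2,\ldots,s_m)$ is an $(l,k)$-chain. For $\rho\in\RR_s$, set
$$z=\rho_1-\left\lceil\frac{s_1}{s_2}\rho_2\right\rceil,$$
and for $2\leq j\leq m$ set
$$\nu_j=\begin{cases}
\left\lfloor\dfrac{s_j}{s_{j-1}}\rho_{j-1}\right\rfloor+\left\lceil\dfrac{s_j}{s_{j+1}}\rho_{j+1}\right\rceil-\rho_j&\text{if $j$ is odd and $j<m$},\\[3mm]
\rho_j&\text{otherwise.}
\end{cases}$$
Define $\Psi_s(\rho)=(z,\nu)$, where $\nu=(\nu_2,\ldots,\nu_m)$.

Applying $\Psi_{s'}$ to $\nu$, and continuing until one term is left, produces $m-1$ integers $z_1,\ldots,z_{m-1}$. We call them the \textbf{digits} of $\rho$.

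\subsection{The map $\Phi_s$}
Let $s=(s_1,\ldots,s_m,1^r)$, where the chain is admissible and $r\geq r_0$. For $\la\in\LL_s$, build the partition $\Phi_s(\la)$ as follows.
\begin{enumerate}
\item Compute $\rho$ and $c_1,\ldots,c_n$ from \eqref{eq:red}, and then the digits of $\rho$.
\item For each $i<m$, let $j$ be the index with $\sigma_j=e_is_i$. Take $z_i+s_ic_j$ parts equal to $e_i$.
\item For each index $j$ not used in step (2), take $c_j$ parts equal to $\sigma_j$.
\end{enumerate}

\begin{ex}
Let $s=(7,3,2,1,1)$. Then $(e_1,e_2,e_3)=(1,4,7)$, and the partial sums are $7,10,12,13,14$. Take $\la=(29,11,6,3,1)$, of weight $50$. Reduction gives $(c_j)=(0,0,0,2,1)$ and $\rho=(8,2,0,0)$. The maps $\Psi$ give successively
$$(8,2,0,0)\mapsto(3,(2,1,0)),\qquad(2,1,0)\mapsto(0,(1,0)),\qquad(1,0)\mapsto(1,(0)),$$
so the digits are $3,0,1$. Since $\sigma_5=e_3s_3$, the part $7$ occurs $1+2c_5=3$ times. Thus $\Phi_s(\la)=(13,13,7,7,7,1,1,1)$.
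\end{ex}

\section{Combinatorics of convergents}\label{sec:conv}

In this section $s$ is a head of length $m\geq2$. Define integers
$$v_j=\frac{s_{j-1}+s_{j+1}}{s_j}\quad(1<j<m),\qquad v_m=s_{m-1}.$$
They are all at least $2$. The head is a chain exactly when $(v_2,\ldots,v_{m-1})$ is $2$-periodic.

\begin{deff}
For $1\leq h\leq m$, the \textbf{convergent} $s^{[h]}$ is the head of length $h$ defined by
$$s^{[h]}_{h+1}=0,\qquad s^{[h]}_h=1,\qquad s^{[h]}_{j-1}=v_js^{[h]}_j-s^{[h]}_{j+1}\quad(2\leq j\leq h).$$
We put $w_h=s^{[h]}_1+s^{[h]}_2$. Note that $s^{[m]}=s$.
\end{deff}

\begin{ex}
The head $(9,4,3,2,1)$ has $(v_2,\ldots,v_5)=(3,2,2,2)$. Its convergents are $(1)$, $(3,1)$, $(5,2,1)$, $(7,3,2,1)$ and itself, and $(w_h)=(1,4,7,10,13)$.
\end{ex}

Inequalities between vectors are meant coordinatewise. The \emph{slope} of a pair $(\alpha,\beta)$ with $\alpha>0$ is $\beta/\alpha$.

\begin{lem}\label{lem:HJ}
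Fix $1\leq j<m$, and let $P_h=(s^{[h]}_j,s^{[h]}_{j+1})$ for $j\leq h\leq m$.
\begin{enumerate}
\item We have $P_j=(1,0)$, $P_{j+1}=(v_{j+1},1)$, and $P_{h+1}=v_{h+1}P_h-P_{h-1}$ for $j<h<m$. Both coordinates of $P_h$, and its slope, increase strictly with $h$.
\item Let $Q\neq(0,0)$ be a pair of integers with $Q_1/s_j\geq Q_2/s_{j+1}\geq0$, whose slope exceeds that of $P_h$. Then $h<m$, and $Q=\alpha P_g+\beta P_{g+1}$ for some integers $h\leq g<m$, $\alpha\geq0$ and $\beta\geq1$. In particular $Q\geq P_{h+1}$.
\item If $\la\in\LL_s$, $h>j$ and $\la_{j+1}\geq s^{[h]}_{j+1}$, then $\la_j\geq s^{[h]}_j$.
\end{enumerate}
\end{lem}

The case $j=1$ of fact (1) gives
\begin{equation}\label{eq:wrec}
w_1=1,\qquad w_2=v_2+1,\qquad w_{h+1}=v_{h+1}w_h-w_{h-1}.
\end{equation}

Let $1\leq j\leq h<m$. We say that $\la\in\LL_s$ \textbf{overflows} $s^{[h]}$ at $j$ if
$$\la_{j+1}\,s^{[h]}_j>\la_j\,s^{[h]}_{j+1}.$$
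For $j=h$, this means that $\la_{h+1}>0$.

\begin{prop}\label{prop:over}
Let $1\leq h<m$. Then $\LL_{s^{[h]}}$ is the set of $\la\in\LL_s$ that overflow $s^{[h]}$ nowhere. If $\la$ overflows $s^{[h]}$ at $j$, then $\la_i\geq s^{[h+1]}_i$ for all $i\leq j+1$. Consequently
$$F_s\equiv F_{s^{[h]}}\pmod{q^{w_{h+1}}}.$$
\end{prop}

\section{Well-definedness of the bijections}\label{sec:well}

\subsection{The map $\Psi_s$}

\begin{prop}\label{prop:psi}
The map $\Psi_s$ is a bijection from $\RR_s$ to $\{0,\ldots,s_1-1\}\times\RR_{s'}$. If $\Psi_s(\rho)=(z,\nu)$, and $\nu_2$ is counted as the first part of $\nu$, then
\begin{equation}\label{eq:weights}
|\rho|_e=|\nu|_o,\qquad|\rho|_o=z+k|\nu|_o-|\nu|_e.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:chain}]
By \eqref{eq:weights},
$$x^{|\rho|_o}y^{|\rho|_e}=x^z\,(x^ky)^{|\nu|_o}\,(x^{-1})^{|\nu|_e}.$$
Let $X'_i$ be the monomials attached to $(l,k)$, evaluated at $(x^ky,x^{-1})$. Then $X'_0=X_1$ and $X'_1=X_2$, so the recurrence gives $X'_i=X_{i+1}$ for all $i$.

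By induction on $m$, the digits therefore define a bijection
$$\RR_s\longrightarrow\prod_{i=1}^{m-1}\{0,\ldots,s_i-1\},\qquad\text{with}\quad x^{|\rho|_o}y^{|\rho|_e}=\prod_{i=1}^{m-1}X_i^{z_i}.$$
The induction starts at $m=1$, where $\RR_s=\{(0)\}$. This gives the numerator in the theorem, and \eqref{eq:red} gives the denominator.
\end{proof}

Appending ones does not change the reduced partitions. So for any chain and $s=(s_1,\ldots,s_m,1^r)$, we obtain
\begin{equation}\label{eq:uni}
F_s(q)=\prod_{i=1}^{m-1}\frac{1-q^{e_is_i}}{1-q^{e_i}}\ \prod_{j=1}^{m+r}\frac1{1-q^{\sigma_j}},\qquad \sigma_{m+i}=\sigma_m+i.
\end{equation}
We only use this formula for $k,l\geq2$, where $e_i>0$ for $i\geq1$.

\subsection{The map $\Phi_s$}\label{sec:suff}
Suppose that the chain is admissible and that $r\geq r_0$. By facts (2) and (3) of Proposition \ref{prop:pos}, the products $e_is_i$ with $i<m$ are distinct members of $\{\sigma_1,\ldots,\sigma_{m+r}\}$. So step (2) of the definition makes sense. By fact (1), the two sets whose union is $B_s$ are disjoint, and $B_s$ has $m+r$ elements.

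By Euclidean division, $(z_i,c_j)\mapsto z_i+s_ic_j$ is a bijection from $\{0,\ldots,s_i-1\}\times\Z_{\geq0}$ to $\Z_{\geq0}$. Moreover $|\la|=\sum_ie_iz_i+\sum_j\sigma_jc_j$. Hence $\Phi_s$ is a weight-preserving bijection onto the partitions with parts in $B_s$.

This proves the sufficiency in Theorems \ref{theo:class} and \ref{theo:head}. Corollary \ref{cor:euler} follows by taking $r$ larger than both $r_0$ and the integer being partitioned.

\section{The obstruction}\label{sec:obs}

\subsection{Chains that are not closed}

\begin{lem}\label{lem:neg}
Let $(s_1,\ldots,s_m)$ be a chain with $k,l,a\geq2$ and $m\geq4$, and let $s=(s_1,\ldots,s_m,1^r)$. Put $N=ae_{m-1}$. Then $\eps_N(F_s)<0$ in each of the following cases:
\begin{enumerate}
\item $a>u_m$;
\item $a<u_m$ and $r<N-\sigma_m$.
\end{enumerate}
In the second case $r=0$ is always allowed, since $a<u_m$ implies $N>\sigma_m$.
\end{lem}

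\subsection{Heads that are not chains}

\begin{prop}\label{prop:nonchain}
If a head $s$ of length $m$ is not a chain, then $\eps_N(F_s)<0$ for some $N<\sigma_m$.
\end{prop}

\begin{proof}
Let $p$ be the least index with $4\leq p\leq m-1$ and $v_p\neq v_{p-2}$. Set
$$k=v_2,\qquad l=v_3,\qquad a=v_p,\qquad b=v_{p+1},\qquad t=s^{[p]}.$$
Then $t$ is a $(k,l)$-chain of length $p$, with penultimate term $a\neq u_p$. By Lemma \ref{lem:neg},
$$\eps_N(F_t)<0\qquad\text{for}\quad N=ae_{p-1}.$$
We show that this exponent survives in $F_s$.

By \eqref{eq:wrec}, we have $w_h=e_h$ for $1\leq h\leq p-1$ and $w_p=ae_{p-1}-e_{p-2}$. Put $M=w_{p+1}=bw_p-e_{p-1}$. Then
$$M-N=(ab-a-1)e_{p-1}-b\,e_{p-2}.$$
If $(a,b)\neq(2,2)$, then $ab-a-1\geq b$, and so $M>N$. If $a=b=2$, then
\begin{equation}\label{eq:MN}
M-N=(u_{p-1}-2)e_{p-2}-e_{p-3},
\end{equation}
which is positive when $u_{p-1}\geq3$. In these cases Proposition \ref{prop:over} gives $\eps_N(F_s)=\eps_N(F_t)$, and $N<M\leq w_m=\sigma_2$.

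The remaining case is $a=b=u_{p-1}=2$, where $M<N$. By Lemma \ref{lem:exc} below, the exponents of $F_s$ and $F_t$ up to $N$ differ only at $M$, and $N<\sigma_4$. So again $\eps_N(F_s)=\eps_N(F_t)$.
\end{proof}

\begin{lem}\label{lem:exc}
With the notation of the preceding proof, assume that $a=b=u_{p-1}=2$. Then $N<\sigma_4$ and
$$F_s\equiv\frac{F_t}{1-q^M}\pmod{q^{N+1}}.$$
\end{lem}

\subsection{Proof of Theorem \ref{theo:head}}
Sufficiency was proved in Section \ref{sec:suff}. Let $s$ be a head of length $m$ that is not an admissible chain.

A head of length at most $3$ is a closed chain for suitable $k,l\geq2$, so $m\geq4$. Either $s$ is not a chain, or it is a chain with $k=v_2$, $l=v_3$ and $a>u_m$. In both cases $\eps_N(F_s)<0$ for some $N<\sigma_m$. This is Proposition \ref{prop:nonchain} in the first case. In the second, it follows from Lemma \ref{lem:neg} and fact (4) of Proposition \ref{prop:pos}.

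Let $S$ be a sequence whose first $m$ terms are proportional to $s$. If $\la\in\LL_S$ has $\la_{m+1}>0$, then $\la_m\geq1$. Hence $\la_j\geq s_j$ for $j\leq m$, and $|\la|>\sigma_m$. Therefore $F_S\equiv F_s$ modulo $q^{\sigma_m+1}$, so $\eps_N(F_S)<0$ and $S$ is not polynomic. \qed

\subsection{Proof of Theorem \ref{theo:class}}
Only necessity remains. Let $s$ be non-increasing and polynomic, with coprime consecutive terms. Two consecutive terms can be equal only if both are $1$.

Suppose first that $s_n=1$. By Theorem \ref{theo:gor}, $s=(s_1,\ldots,s_m,1^r)$ where $(s_1,\ldots,s_m)$ is a head. By Theorem \ref{theo:head}, this head is an admissible chain, which we may take to be closed if $m\leq3$. If it is closed, then $r_0=0$ by Proposition \ref{prop:pos}. Otherwise $m\geq4$ and $a<u_m$, and Lemma \ref{lem:neg} gives $r\geq r_0>0$.

Suppose now that $s_n>1$. By Theorem \ref{theo:gor}, $\hat s=(s_1,\ldots,s_n,1)$ is a head of length $m=n+1\geq3$. By \eqref{eq:red},
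$$F_{\hat s}=\frac{F_s}{1-q^{\sigma_m}},\qquad\sigma_m=\sigma_n+1.$$
So $\hat s$ is polynomic. The previous paragraph, applied with $r=0$, shows that $\hat s$ is a closed chain. By \eqref{eq:uni} and Proposition \ref{prop:pos}, the non-zero exponents of $F_{\hat s}$ are at $e_1,\ldots,e_{m-1}$ and $\sigma_2$, all smaller than $\sigma_m$. Hence $\eps_{\sigma_m}(F_s)=-1$, a contradiction. \qed

\section{Other polynomic sequences}\label{sec:other}

\subsection{Dropping coprimality}
The following operation can be applied to any polynomic sequence ending with $1$.

\begin{prop}\label{prop:graft}
Let $s=(s_1,\ldots,s_n)$ with $s_n=1$, and put $W=\sigma_n$. For $k,l\geq2$, let
$$s^+=\big((kl-1)s_1,\ldots,(kl-1)s_n,\ l,\ 1^W\big).$$
Then
$$F_{s^+}(q)=\frac{F_s(q)}{(1-q^{kW+1})\prod_{i=1}^W\left(1-q^{l(kW+1)-i}\right)}.$$
In particular, if $s$ is polynomic, so is $s^+$.
\end{prop}

For example, $s=(1,1)$ and $k=l=2$ give $(3,3,2,1,1)$, with parts $1,2,5,8,9$. The sequence $s^+$ again ends with $1$, and is non-increasing if $s$ is. We can therefore iterate, starting from $s=(1)$. Every finite list
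$$k_1-\frac1{l_1},\quad k_2-\frac1{l_2},\quad\ldots\qquad(k_i,l_i\geq2)$$
is thus the list of non-integral ratios of consecutive terms in some non-increasing polynomic sequence.

\subsection{Reciprocals of polynomials}
If we only ask that $1/F_s$ be a polynomial, the restriction $a\leq u_m$ disappears.

\begin{cor}
For every chain with $k,l\geq2$ and all large $r$, the series $1/F_s$ of $s=(s_1,\ldots,s_m,1^r)$ is a polynomial.
\end{cor}

\begin{proof}
For large $r$, we can choose distinct multiples of $e_1s_1,\ldots,e_{m-1}s_{m-1}$ among $\sigma_m+1,\ldots,\sigma_m+r$. The numerator of \eqref{eq:uni} then divides its denominator.
\end{proof}

Under this weaker definition there are even strictly decreasing examples that are not classical. By \eqref{eq:uni},
$$F_{(7,5,3,1)}=\frac{1-q^{15}}{(1-q)(1-q^3)(1-q^5)(1-q^{12})(1-q^{16})},$$
in agreement with the value recorded in \cite[Section 1.2]{BBKSZ}. Now let $s=(98,70,42,14,1)$. Subtracting $\la_5\,s$ from $\la\in\LL_s$ shows that $F_s=F_{(7,5,3,1)}/(1-q^{225})$. Since $15$ divides $225$, the series $1/F_s$ is a polynomial. However $\eps_{15}(F_s)=-1$, so the two definitions are not equivalent.

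\appendix

\section{Proof of technical lemmas}

\subsection{Proof of Lemma \ref{lem:HJ}}
\begin{enumerate}
\item Let $2\leq h<m$. The sequences $s^{[h+1]}$ and $v_{h+1}s^{[h]}-s^{[h-1]}$ both equal $v_{h+1}$ at index $h$, and both equal $v_hv_{h+1}-1$ at index $h-1$. They satisfy the same recurrence at the indices $2,\ldots,h-1$, so they agree at all indices up to $h$. This gives the recurrence for $P_h$.

Since $v_{h+1}\geq2$, we have $P_{h+1}-P_h\geq P_h-P_{h-1}$, and the first difference is at least $(1,1)$. The recurrence also gives $\det(P_h,P_{h+1})=\det(P_j,P_{j+1})=1$. Hence the slopes increase.

\item The slope of $Q$ is at most that of $P_m=(s_j,s_{j+1})$. So for some $h\leq g<m$, it exceeds the slope of $P_g$ and is at most that of $P_{g+1}$. Then $Q=\alpha P_g+\beta P_{g+1}$ with $\alpha\geq0$ and $\beta>0$. These coefficients are integers because $\det(P_g,P_{g+1})=1$.

\item Suppose that $\la_j<s^{[h]}_j$. Then $Q=P_h-(1,0)$ satisfies
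$$\frac{Q_1}{s_j}\geq\frac{\la_j}{s_j}\geq\frac{\la_{j+1}}{s_{j+1}}\geq\frac{Q_2}{s_{j+1}}>0,$$
and its slope exceeds that of $P_h$. Fact (2) gives $Q\geq P_{h+1}\geq P_h$, which is absurd. \qed
\end{enumerate}

\subsection{Proof of Lemma \ref{lem:neg}}
In \eqref{eq:uni}, the index $i=m-1$ contributes $1-q^N$ to the numerator. All the $e_i$ with $i<m$ are smaller than $N$. So this factor can only be cancelled by some $\sigma_j$.

If $a>u_m$, fact (4) of Proposition \ref{prop:pos} leaves only $j=3$. But $1-q^{\sigma_3}$ is already cancelled by the numerator factor of index $i=2$, and $2\neq m-1$.

If $a<u_m$, then $N>\sigma_m$ by fact (3), since $2m-3>m$. When $r<N-\sigma_m$, every $\sigma_j$ is smaller than $N$. \qed

\subsection{Proof of Lemma \ref{lem:exc}}
Put $t'=s^{[p+1]}$ and $d=e_{p-3}$. By \eqref{eq:MN}, $N=M+d$. Since $u_p\neq a=2$, we have $u_{p-2}=u_p\geq3$. By Lemma \ref{lem:HJ}, $t\leq t'\leq s$.

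We need two inequalities. First, \eqref{eq:w2} with $i=p-1$ gives
\begin{equation}\label{eq:i1}
t'_3+t'_4\geq t_3+t_4=2d-e_{p-4}>d.
\end{equation}
In particular $N<t'_1+t'_2+t'_3+t'_4\leq\sigma_4$. Second, since $v_{p-1}=v_p=v_{p+1}=2$, \eqref{eq:wrec} gives
\begin{equation}\label{eq:i2}
w_{p+1}-w_p=e_{p-2}-e_{p-3}=(u_{p-2}-1)d-e_{p-4}>d.
\end{equation}

\subsubsection*{Step 1: the partitions of weight at most $N$ in $\LL_s\setminus\LL_t$}
Let $\la$ be such a partition. By Proposition \ref{prop:over} and \eqref{eq:i1}, it cannot overflow $t$ at an index $j\geq3$. Suppose that it overflows at $j\in\{1,2\}$. We claim that
\begin{equation}\label{eq:claim}
(\la_j,\la_{j+1})=(t'_j,t'_{j+1}).
\end{equation}

Assume not, and use the notation of Lemma \ref{lem:HJ}. By fact (2), the pair $(\la_j,\la_{j+1})$ is at least $P_{p+1}+P_p$ (if $g=p$) or at least $P_{p+2}$ (if $g>p$). Since $P_{p+1}=2P_p-P_{p-1}\leq2P_p$, both vectors are at least $2P_{p+1}-P_p$.

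If $j=1$, this gives $|\la|\geq2w_{p+1}-w_p>N$ by \eqref{eq:i2}, a contradiction.

If $j=2$, it gives $\la_2\geq2t'_2-t_2>t'_2$. By the case just treated, $\la$ does not overflow at $1$. As $t'_2/t'_1>t_2/t_1$, we get
$$\la_1\geq\frac{t_1}{t_2}(2t'_2-t_2)\geq2t'_1-t_1.$$
Again $|\la|\geq2w_{p+1}-w_p>N$. This proves \eqref{eq:claim}, and in particular $\la_2=t'_2$.

When $\la_2=t'_2$, Lemma \ref{lem:HJ} shows that the inequalities $\la_1/s_1\geq\la_2/s_2\geq\la_3/s_3$ are equivalent to $\la_1\geq t'_1$ and $\la_3\leq t'_3$. Put $\bar s=(s_3,\ldots,s_m)$. The partitions under study are thus exactly the $\la$ of weight at most $N$ such that
$$\la_1\geq t'_1,\qquad\la_2=t'_2,\qquad\la_3\leq t'_3,\qquad(\la_3,\ldots,\la_m)\in\LL_{\bar s},$$
and such that $\la_1=t'_1$ or $\la_3=t'_3$.

\subsubsection*{Step 2: counting them}
Send such a partition to
$$\mu=(\la_3+\la_1-t'_1,\ \la_4,\ldots,\la_m)\in\LL_{\bar s},$$
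whose weight is $|\la|-M\leq d$. Conversely, given $\mu\in\LL_{\bar s}$ of weight at most $d$, the only possible preimage has
$$\la_3=\min(\mu_1,t'_3),\qquad\la_1=t'_1+\mu_1-\la_3.$$
If $\mu_1\leq t'_3$, it clearly has the required properties. If $\mu_1>t'_3$, then $\mu_2<t'_4$ by \eqref{eq:i1}, so $(t'_3,\mu_2,\ldots)$ still lies in $\LL_{\bar s}$. The map is therefore a bijection, and
\begin{equation}\label{eq:diff}
F_s\equiv F_t+q^MF_{\bar s}\pmod{q^{N+1}}.
\end{equation}

\subsubsection*{Step 3: comparing $F_{\bar s}$ with $F_t$}
The sequence $\bar t=(t_3,\ldots,t_p)$ is a convergent of the head $\bar s$, and the next convergent is $(t'_3,\ldots,t'_{p+1})$. By Proposition \ref{prop:over} and \eqref{eq:i1}, $F_{\bar s}\equiv F_{\bar t}$ modulo $q^{d+1}$.

Both $t$ and $\bar t$ are $(k,l)$-chains to which fact (3) of Proposition \ref{prop:pos} applies. In \eqref{eq:uni} for either chain, the first numerator factor cancels the factor of the first partial sum. All other products and partial sums are at least the second partial sum, which exceeds $d$. Hence
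$$F_{\bar t}\equiv\prod_{i=1}^{p-3}\frac1{1-q^{e_i}}\equiv F_t\pmod{q^{d+1}}.$$
So \eqref{eq:diff} becomes $F_s\equiv(1+q^M)F_t$ modulo $q^{N+1}$. Since $M>d$, we have $2M>N$, and the lemma follows. \qed

\section{Proof of Propositions}

\subsection{Proof of Proposition \ref{prop:id}}
\begin{enumerate}
\item The right side of \eqref{eq:w1} equals $t_1+t_2$ for $i=1$. If \eqref{eq:rec} holds at $j=i+1$, then
$$e_{i+1}t_{i+1}-e_it_{i+2}=e_i(u_{i+1}t_{i+1}-t_{i+2})-e_{i-1}t_{i+1}=e_it_i-e_{i-1}t_{i+1}.$$
This proves \eqref{eq:w1} by induction. Since $u_{j+2}=u_j$, we may apply it to $(t_{j+2})$, and this gives \eqref{eq:w2}.

\item Put $D_i(t)=e_{i+1}t_{i+1}-e_it_i$. For $i\geq1$,
$$D_i(t)=e_i(u_{i+1}t_{i+1}-t_i)-e_{i-1}t_{i+1}=e_it_{i+2}-e_{i-1}t_{i+1}.$$
The last expression is $D_{i-1}$ of the shifted sequence $(t_{j+2})$, which also satisfies \eqref{eq:rec}. Since $D_0(t)=t_0+t_1$, we get $D_i(t)=t_{2i}+t_{2i+1}$. Summing these identities, starting from $e_1t_1=t_1$, gives \eqref{eq:sum}. \qed
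\end{enumerate}

\subsection{Proof of Proposition \ref{prop:pos}}
Extend $s$ to a solution $(\tilde s_j)_{j\in\Z}$ of \eqref{eq:rec}, and put $\tilde\sigma_j=\tilde s_1+\cdots+\tilde s_j$. Then $\tilde s_{m+1}=u_m-a$, and $e_is_i=\tilde\sigma_{2i-1}$ by \eqref{eq:sum}.
\begin{enumerate}
\item The value of $\sigma_2$ is \eqref{eq:w1} with $i=m-1$. It exceeds $e_{m-1}$ because $a\geq2$ and $e_{m-2}<e_{m-1}$. The other two equalities are the cases $i=1,2$ of \eqref{eq:sum}.

\item Here $\tilde s_{m+1}=0$. The coefficients $u_j$ are symmetric about the index $m+1$, so $\tilde s_{m+1+j}=-\tilde s_{m+1-j}$. Hence $\tilde\sigma_j=\sigma_{2m+1-j}$ for $m<j\leq2m$. The odd indices $j\leq m$ give the $\sigma_j$ with $j$ odd. The odd indices $m<j\leq2m-3$ give the $\sigma_j$ with $j$ even and $4\leq j\leq m$.

\item Here $\tilde s_{m+1}\geq1=\tilde s_m$. Since $k,l\geq2$, the sequence $\tilde s$ is non-decreasing from the index $m$ on. So all $\tilde s_j$ with $j\geq1$ are positive, and $\tilde\sigma_j$ increases strictly.

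\item Fact (1) gives $\sigma_2<ae_{m-1}$. By \eqref{eq:w2} with $i=m-1$, and since $e_{m-2}=u_me_{m-3}-e_{m-4}$,
$$\sigma_4=(ae_{m-1}-e_{m-2})+(ae_{m-3}-e_{m-4})=ae_{m-1}+(a-u_m)e_{m-3}.$$
This exceeds $ae_{m-1}$. \qed
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:over}}
The slopes in Lemma \ref{lem:HJ} increase with $h$, so $\LL_{s^{[h]}}\subset\LL_s$. For $\la\in\LL_s$, the absence of overflow says exactly that $\la_{h+1}=0$ and that the inequalities defining $\LL_{s^{[h]}}$ hold.

If $\la$ overflows at $j$, fact (2) of the lemma gives $(\la_j,\la_{j+1})\geq(s^{[h+1]}_j,s^{[h+1]}_{j+1})$. Fact (3) extends this bound to all smaller indices. In particular $|\la|\geq\la_1+\la_2\geq w_{h+1}$. \qed

\subsection{Proof of Proposition \ref{prop:psi}}
Fix the parts of even index, and the last part $\rho_m=0$. For $j$ odd with $1<j<m$, put
$$A_j=\left\lceil\frac{s_j}{s_{j+1}}\rho_{j+1}\right\rceil,\qquad C_j=\left\lfloor\frac{s_j}{s_{j-1}}\rho_{j-1}\right\rfloor.$$
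The two conditions of reducedness that involve $\rho_j$ are
$$0\leq\rho_j-A_j<s_j,\qquad0\leq C_j-\rho_j<s_j.$$
The involution $\rho_j\mapsto A_j+C_j-\rho_j$ exchanges them. No condition involves two odd indices, so these involutions can be applied simultaneously. The only condition that involves $\rho_1$ is $0\leq z<s_1$. Hence $\Psi_s$ is a bijection onto $\{0,\ldots,s_1-1\}\times\RR_{s'}$.

The equality $|\rho|_e=|\nu|_o$ is clear. For the second one, the definition of $\Psi_s$ gives
\begin{equation}\label{eq:tel}
|\rho|_o+|\nu|_e=z+\sum_{\substack{j\text{ even}\\ j<m}}\left(\left\lceil\frac{s_{j-1}}{s_j}\rho_j\right\rceil+\left\lfloor\frac{s_{j+1}}{s_j}\rho_j\right\rfloor\right).
\end{equation}
Two boundary terms need a comment, and this is where reducedness replaces the initial condition. If $m$ is even, we have omitted $\lceil s_{m-1}\rho_m\rceil$, which vanishes because $\rho_m=0$. If $m$ is odd, we have added $\lfloor\rho_{m-1}/s_{m-1}\rfloor$, which vanishes because $\rho_{m-1}/s_{m-1}=\delta_{m-1}(\rho)<1$.

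By \eqref{eq:rec}, the two numbers being rounded in each term of \eqref{eq:tel} add up to the integer $k\rho_j$. The rounding errors therefore cancel, and the sum equals $k|\rho|_e=k|\nu|_o$. \qed

\subsection{Proof of Proposition \ref{prop:graft}}
Write an element of $\LL_{s^+}$ as $(\la,c,\mu)$, where $\la$ has $n$ parts, $c$ is a single part and $\mu$ has $W$ parts. Put $f=\lfloor c/l\rfloor$. The defining conditions are
$$\la\in\LL_s,\qquad\la_n\geq\left\lceil\frac{kl-1}{l}\,c\right\rceil=kc-f,\qquad f\geq\mu_1\geq\cdots\geq\mu_W\geq0.$$
Since $s_n=1$, the sequence $\la'=\la-(kc-f)s$ ranges freely over $\LL_s$. Set $\pi_i=f-\mu_{W+1-i}$. Then $\pi$ is a partition with at most $W$ parts, subject only to $l\pi_1\leq c$. The total weight is
$$|\la'|+W(kc-f)+c+(Wf-|\pi|)=|\la'|+(kW+1)c-|\pi|.$$
Let $n_i$ be the number of columns of height $i$ in $\pi$, and put $n_0=c-l\pi_1$. Then $n_0,\ldots,n_W$ are arbitrary non-negative integers, and the weight equals
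$$|\la'|+(kW+1)n_0+\sum_{i=1}^W\big(l(kW+1)-i\big)n_i.$$
Summing over $\la'$ and $n_0,\ldots,n_W$ gives the formula. \qed

\begin{thebibliography}{9}

\bibitem{BBKSZ}
M. Beck, B. Braun, M. K\"oppe, C. D. Savage and Z. Zafeirakopoulos,
\emph{$s$-lecture hall partitions, self-reciprocal polynomials, and Gorenstein cones},
Ramanujan J. \textbf{36} (2015), 123--147; arXiv:1211.0258.

\bibitem{BME1}
M. Bousquet-M\'elou and K. Eriksson,
\emph{Lecture hall partitions},
Ramanujan J. \textbf{1} (1997), 101--111.

\bibitem{BME2}
M. Bousquet-M\'elou and K. Eriksson,
\emph{Lecture hall partitions II},
Ramanujan J. \textbf{1} (1997), 165--185.

\bibitem{F}
W. Fulton,
\emph{Introduction to toric varieties},
Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem{K}
I. Konan,
\emph{The $(k,l)$-Euler theorem and the combinatorics of $(k,l)$-sequences},
arXiv preprint, 2021.

\bibitem{S16}
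C. D. Savage,
\emph{The mathematics of lecture hall partitions},
J. Combin. Theory Ser. A \textbf{144} (2016), 443--475; arXiv:1607.01765.

\bibitem{SV}
C. D. Savage and G. Viswanathan,
\emph{The $1/k$-Eulerian polynomials},
Electron. J. Combin. \textbf{19} (2012), Paper 9.

\bibitem{SY}
C. D. Savage and A. J. Yee,
\emph{Euler's partition theorem and the combinatorics of $\ell$-sequences},
J. Combin. Theory Ser. A \textbf{115} (2008), 967--996.

\end{thebibliography}

\end{document}
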